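\documentclass{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\power}{\mathscr{P}}
\newcommand{\rest}{\restriction}
\newcommand{\cat}{{}^\frown}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ITP}{\mathsf{ITP}}
\newcommand{\SP}{\mathsf{SP}}
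\newcommand{\wSP}{\mathsf{wSP}}
\newcommand{\ISP}{\mathsf{ISP}}
\newcommand{\AGP}{\mathsf{AGP}}
\newcommand{\wAGP}{\mathsf{wAGP}}
\newcommand{\GMP}{\mathsf{GMP}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}

\begin{document}

\title[Slender tree properties and measurable cardinals]{Slender tree properties, guessing models, and measurable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the slender tree property $\SP$ at a regular uncountable cardinal $\kappa$ implies the ineffable slender tree property $\ISP$ for all index sets of size at most the least measurable cardinal $\nu\geq\kappa$, and implies full $\ISP$ if there is no such $\nu$. At $\omega_2$, the weak slender tree property $\wSP$ of Lambie-Hanson and Stejskalov\'a already suffices, so the three principles are equiconsistent there. It follows that $\SP$, and even $\wSP$, can fail in the Mitchell model obtained from a strongly compact cardinal; this refutes a claim of Wei\ss. The bound $\nu$ is optimal: from a supercompact cardinal with a measurable cardinal above it, we construct a model in which $\SP$ holds at $\omega_2$ and $\ITP(\omega_2,\nu^+)$ fails.
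\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By theorems of Jech \cite{jech_problems} and Magidor \cite{magidor_comb}, the difference between strong compactness and supercompactness of $\kappa$ is the difference between finding cofinal branches and finding ineffable branches through $(\kappa,\lambda)$-lists. Wei\ss\ \cite{weiss} transferred both properties to accessible cardinals by restricting the class of lists. For $\mu$-slender lists, cofinal branches give the principle $\SP(\mu,\kappa,\lambda)$ and ineffable branches give $\ISP(\mu,\kappa,\lambda)$. We write ${\geq}\kappa$ in the last place when a principle holds for all $\lambda\geq\kappa$; the definitions are in Section~\ref{background}.

The second principle has been studied intensively. Viale and Wei\ss\ \cite{viale_weiss} showed that it is equivalent to the guessing model property $\GMP$. At $\omega_2$ it implies the Singular Cardinals Hypothesis \cite{viale,krueger}, and it holds after Mitchell forcing, or one of many variants, up to a supercompact cardinal \cite{weiss,hln,jakob}. The first principle was intended as its strongly compact counterpart. Wei\ss\ \cite[\S2]{weiss} states without proof that $\SP$ holds in the Mitchell model obtained from a strongly compact cardinal, and he infers that, at $\omega_2$, $\SP$ does not imply even the ineffable tree property $\ITP$.

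Lambie-Hanson and Stejskalov\'a \cite{ls} report that they could not verify this statement. They introduce a formally weaker principle $\wSP$, leaving open whether it is equivalent to $\SP$, and prove in \cite[Theorem~A]{ls} that $\SP$ and $\wSP$ are equivalent to weakenings $\AGP$ and $\wAGP$ of $\GMP$, the \emph{almost guessing properties}. Further consequences of these are derived in \cite{ls_arithmetic}. The earlier result closest to ours is in \cite[\S5.1]{ls}, where $\SP$ at $\omega_2$ is shown to produce true guessing models for sets of size $\omega_1$.

Our main theorem shows that $\SP$ produces true guessing models for all sets below the next measurable cardinal.

\begin{thma}
Let $\mu\leq\kappa$ be uncountable cardinals, with $\kappa$ regular. Assume either that $\SP(\mu,\kappa,{\geq}\kappa)$ holds, or that $\mu\leq\aleph_\omega$ and $\wSP(\mu,\kappa,{\geq}\kappa)$ holds.
\begin{enumerate}
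\item If there is no measurable cardinal $\geq\kappa$, then $\GMP(\mu,\kappa,{\geq}\kappa)$ and $\ISP(\mu,\kappa,{\geq}\kappa)$ hold.
\item If $\nu$ is the least measurable cardinal $\geq\kappa$, then $\ISP(\mu,\kappa,\lambda)$ holds whenever $\kappa\leq\lambda\leq\nu$.
\end{enumerate}
Moreover, $\wSP(\omega_1,\omega_2,{\geq}\omega_2)$, $\SP(\omega_1,\omega_2,{\geq}\omega_2)$ and $\ISP(\omega_1,\omega_2,{\geq}\omega_2)$ are equiconsistent over $\ZFC$.
\end{thma}

Thus, if there are no measurable cardinals, the six principles $\wSP$, $\wAGP$, $\SP$, $\AGP$, $\ISP$ and $\GMP$ coincide at $\omega_2$. Theorem~A comes from a local result, Theorem~\ref{local}, which also lets us settle Wei\ss's claim.

\begin{thmb}
Let $\kappa$ be inaccessible, and let $G$ be generic for the Mitchell forcing $\M(\omega,\kappa)$.
\begin{enumerate}
\item If $\kappa$ is measurable but not a limit of measurable cardinals, then $\wSP(\omega_2,\omega_2,2^{\omega_2})$ fails in $V[G]$.
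\item If $\wSP(\omega_2,\omega_2,{\geq}\omega_2)$ holds in $V[G]$, then in $V$ the cardinal $\kappa$ is $\eta$-supercompact for every $\eta\geq\kappa$ such that $(\kappa,\eta]$ contains no measurable cardinal.
\item If there is no measurable cardinal above $\kappa$ and $\mu\in\{\omega_1,\omega_2\}$, then each of $\wSP(\mu,\omega_2,{\geq}\omega_2)$ and $\SP(\mu,\omega_2,{\geq}\omega_2)$ holds in $V[G]$ if and only if $\kappa$ is supercompact in $V$.
\end{enumerate}
\end{thmb}

Magidor \cite{magidor_identity} showed that a strongly compact cardinal can be the least measurable cardinal, so clause (1) refutes the claim. It also contradicts \cite[Theorem~B]{ls} when $\wSP$ is defined as it is in that paper. The proof given there establishes a slightly different principle, as we explain in Remark~\ref{discrepancy}.

One would like to remove the measurable cardinal from Theorem~A. Our last theorem shows that this is impossible, and that the range in clause (2) cannot be extended by even one cardinal. In particular, the non-implication that Wei\ss\ inferred from his claim is correct, although every model witnessing it at $\omega_2$ contains a measurable cardinal.

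\begin{thmc}
Assume $\GCH$. Suppose that $\kappa$ is supercompact and $\nu$ is the only measurable cardinal above $\kappa$. Then there is a forcing extension in which $\kappa=\omega_2$, $\nu$ is the least measurable cardinal, $\SP(\omega_1,\omega_2,{\geq}\omega_2)$ holds, and $\ITP(\omega_2,\nu^+)$ fails.
\end{thmc}

Section~\ref{background} collects definitions and known facts. Theorem~A is proved in Section~\ref{chains}. Section~\ref{mitchell} gives a necessary condition and a sufficient condition for $\SP$ to hold in the Mitchell model, and deduces Theorem~B. Section~\ref{separation} uses the sufficient condition to prove Theorem~C. For undefined notions, see \cite{jech}.

\section{Background on lists and guessing models}\label{background}

Throughout, $\mu\leq\kappa\leq\lambda$ are uncountable cardinals and $\kappa$ is regular. Let $X$ be a set of size at least $\kappa$. A cofinal set $C\subseteq\power_\kappa X$ is a \emph{club} if it is closed under unions of chains of size ${<}\kappa$, and a \emph{strong club} if it is closed under all unions of size ${<}\kappa$. The sets closed under a function $X\to\power_\kappa X$ form a strong club. For every club $C$ there is $g:[X]^{<\omega}\to\power_\kappa X$ such that every $x\in\power_\kappa X$ closed under $g$ lies in $C$ \cite{menas}. Hence every club in a $\kappa$-c.c.\ extension contains a club of the ground model.

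For regular $\theta>\kappa$, call $M\prec H(\theta)$ \emph{suitable} if $|M|<\kappa$, $\kappa\in M$ and $M\cap\kappa\in\kappa$. The suitable models form a club. If $M$ is suitable, then every $y\in M$ of size ${<}\kappa$ is a subset of $M$.

\begin{definition}[\cite{weiss,ls}]\label{lists}
A \emph{$(\kappa,X)$-list} is a sequence $D=\langle d_x\mid x\in\power_\kappa X\rangle$ with $d_x\subseteq x$ for all $x$.
\begin{enumerate}
\item $D$ is \emph{thin} if $|\{d_x\cap y\mid y\subseteq x\}|<\kappa$ for club many $y\in\power_\kappa X$.
\item $D$ is \emph{$\mu$-slender} if, for sufficiently large $\theta$, there is a club of $M\in\power_\kappa H(\theta)$ such that $d_{M\cap X}\cap y\in M$ for all $y\in M\cap\power_\mu X$.
\item $D$ is \emph{strongly $\mu$-slender} if, for sufficiently large $\theta$, there is a strong club of $M\in\power_\kappa H(\theta)$ such that, for each $y\in M\cap\power_\mu X$, some $e\in M$ satisfies $d_{M\cap X}\cap y=e\cap y$.
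\item A set $b\subseteq X$ is a \emph{cofinal branch} of $D$ if for each $y\in\power_\kappa X$ there is $x\supseteq y$ with $d_x\cap y=b\cap y$. It is an \emph{ineffable branch} if $d_x=b\cap x$ for stationarily many $x$.
\end{enumerate}
The principles $\SP(\mu,\kappa,\lambda)$ and $\wSP(\mu,\kappa,\lambda)$ assert that all $\mu$-slender, respectively all strongly $\mu$-slender, $(\kappa,\lambda)$-lists have cofinal branches. The principles $\ISP(\mu,\kappa,\lambda)$ and $\ITP(\kappa,\lambda)$ assert that all $\mu$-slender, respectively all thin, $(\kappa,\lambda)$-lists have ineffable branches.
\end{definition}

We have $\ISP\Rightarrow\SP\Rightarrow\wSP$ and $\ISP\Rightarrow\ITP$. The principles get stronger as $\lambda$ increases or $\mu$ decreases, and $\lambda$ may be replaced by any set of the same size. In clause (2) it is equivalent to use any single $\theta$ with $\power_\mu X\subseteq H(\theta)$ \cite[Proposition~4.3]{ls}.

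\begin{definition}[\cite{viale_weiss,viale,ls}]
Let $z\in M\prec H(\theta)$. A set $d\subseteq z$ is \emph{$(\mu,M)$-approximated} if $d\cap y\in M$ for all $y\in M\cap\power_\mu z$. It is \emph{$M$-guessed} if $d\cap M=e\cap M$ for some $e\in M$. The model $M$ is \emph{$\mu$-guessing for $z$} if all $(\mu,M)$-approximated subsets of $z$ are $M$-guessed. For regular $\theta\geq\kappa$, $\GMP(\mu,\kappa,\theta)$ asserts that stationarily many $M\in\power_\kappa H(\theta)$ are $\mu$-guessing for all of their elements.
\end{definition}

If $M$ is $\mu$-guessing for $\lambda$, then it is $\mu$-guessing for every $z\in M$ of size at most $\lambda$, via an injection in $M$. Also, whether $M$ is $\mu$-guessing for $\lambda$ depends only on $M\cap H(\lambda^+)$. So, for any regular $\theta>\lambda$, $\GMP(\mu,\kappa,\lambda^+)$ holds if and only if stationarily many $M\in\power_\kappa H(\theta)$ are $\mu$-guessing for $\lambda$. The next lemma is a local form of an argument of Viale and Wei\ss\ \cite{viale_weiss}.

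\begin{lemma}\label{gmp_isp}
$\GMP(\mu,\kappa,\lambda^+)$ implies $\ISP(\mu,\kappa,\lambda)$.
\end{lemma}

\begin{proof}
Let $D$ be a $\mu$-slender $(\kappa,\lambda)$-list and let $\theta$ be large. In the club witnessing slenderness, choose a suitable $M\prec H(\theta)$ that contains $D$ and is $\mu$-guessing for $\lambda$. Then $d_{M\cap\lambda}=b\cap M$ for some $b\in M\cap\power(\lambda)$. The set $\{x\mid d_x=b\cap x\}$ belongs to $M$ and has $M\cap\lambda$ as an element. Since $M\cap\lambda$ lies in every club of $\power_\kappa\lambda$ belonging to $M$, this set is stationary.
\end{proof}

Let $V\subseteq V'$ be transitive models of $\ZFC$ with the same ordinals. The pair $(V,V')$ has \emph{$\omega_1$-covering} if every countable subset of $V$ in $V'$ is contained in a set that is countable in $V$. It has \emph{$\omega_1$-approximation} if a subset $x$ of $V$ in $V'$ belongs to $V$ whenever $x\cap a\in V$ for all $a$ countable in $V$. If $(V,V')$ and $(V',V'')$ have both properties, then so does $(V,V'')$. Adding a Cohen real and then forcing with a countably closed poset gives an extension with both properties \cite{hamkins}.

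\section{From cofinal branches to guessing models}\label{chains}

In this section, let $H=H(\lambda^+)$, so $|H|=2^\lambda$. Let $\Lambda$ be the ordinal product $\lambda\cdot\lambda$, and let $T={}^{\leq\Lambda}2$, ordered by inclusion. Note that $T\subseteq H$. For incomparable $s,t\in T$, let $\Delta(s,t)$ be the least $\alpha$ with $s(\alpha)\neq t(\alpha)$.

Suppose that a model $N$ fails to guess a set $d$. A cofinal branch through the list of such sets $d$ gives no contradiction, because it does not remember why $d$ was not guessed. We shall instead list the places at which $d$ first differs from the members of $N$. This is in the spirit of Carr's $\lambda$-Shelah property \cite{carr}, which concerns lists of functions at inaccessible cardinals. The point here is that the resulting list is still slender. The following notion isolates what is needed.

\begin{definition}
Let $x\subseteq H$. An \emph{escaping chain} for $x$ is a chain $p\subseteq x\cap T$ such that, whenever $y\in x\cap\power_\mu T$, some $t\in p$ is not an initial segment of any member of $y$.
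\end{definition}

\begin{lemma}\label{nonguessing}
If $N\prec H$ is suitable and is not $\mu$-guessing for $\lambda$, then $N$ has an escaping chain $p\subseteq{}^{\leq\lambda}2$.
\end{lemma}

\begin{proof}
Let $d:\lambda\to2$ be the characteristic function of a set that is $(\mu,N)$-approximated and not $N$-guessed. For $e\in N\cap{}^\lambda2$, let $\delta(e)$ be the least $\alpha\in N\cap\lambda$ with $e(\alpha)\neq d(\alpha)$. Put
\[
p=\{t\in N\cap{}^{\leq\lambda}2\mid t(\alpha)=d(\alpha)\text{ for all }\alpha\in N\cap\dom(t)\}.
\]
If $s,t\in N\cap T$ are incomparable, then $\Delta(s,t)\in N$. So $p$ is a chain.

\begin{claim}
If $E\in N$, $E\subseteq{}^\lambda2$ and $|E|<\mu$, then $\delta\rest E\in N$.
\end{claim}

\begin{proof}
We have $E\subseteq N$. The set $Z_0=\{\Delta(e,e')\mid e,e'\in E,\ e\neq e'\}$ belongs to $N$ and has size ${<}\mu$. Suppose that $e,e'\in E$ and $\delta(e)<\delta(e')$. Then $e$ and $e'$ agree on $N\cap\delta(e)$ and differ at $\delta(e)$. Since $\Delta(e,e')\in N$, we get $\delta(e)=\Delta(e,e')\in Z_0$.

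Thus the only element of $\delta[E]$ that can lie outside $Z_0$ is its maximum, if it has one. It follows that $Z=Z_0\cup\delta[E]$ belongs to $N\cap\power_\mu\lambda$, and so $d\rest Z\in N$. As $Z\subseteq N$, for each $e\in E$ the ordinal $\delta(e)$ is the least point at which $e\rest Z$ and $d\rest Z$ differ. This defines $\delta\rest E$ from parameters in $N$.
\end{proof}

Now let $y\in N\cap\power_\mu T$. Obtain $E\subseteq{}^\lambda2$ from $y$ by truncating each member, or padding it with zeros, to length $\lambda$. Then $E\in N$. For $e\in E$, the sequence $t_e=(e\rest\delta(e))\cat\langle1-e(\delta(e))\rangle$ is in $p$. By the claim, $t=\bigcup_{e\in E}t_e$ belongs to $N$, and hence to $p$. It is incomparable with every member of $E$, so no member of $y$ extends it.
\end{proof}

\begin{lemma}\label{measure}
Suppose that every member of $C\subseteq\power_\kappa H$ has an escaping chain. Suppose also that either $C$ is a club and $\SP(\mu,\kappa,2^\lambda)$ holds, or $C$ is a strong club and $\wSP(\mu,\kappa,2^\lambda)$ holds. Then there is a measurable cardinal in $[\kappa,\lambda]$.
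\end{lemma}

\begin{proof}
By intersecting $C$ with a strong club, we may assume that its members are closed under the maps $a\mapsto\{a\}$ and $(a,b)\mapsto a$. For $e\in{}^\Lambda2$ and $\alpha<\Lambda$, write $e^\alpha=(e\rest\alpha)\cat\langle1-e(\alpha)\rangle$.

Fix an escaping chain $p_x$ for each $x\in C$. If $e\in x\cap{}^\Lambda2$, then $\{e\}\in x$, so some $t\in p_x$ is incomparable with $e$. Let $\delta_x(e)=\Delta(t,e)$. Since $p_x$ is a chain, this does not depend on $t$, and
\begin{equation}\label{onchain}
e^{\delta_x(e)}\subseteq\bigcup p_x.
\end{equation}
Let $X={}^\Lambda2\times\power(\Lambda)$, which is a subset of $H$. For $x\in C$, put
\[
d_x=\{(e,A)\in x\cap X\mid\delta_x(e)\in A\}.
\]
For $x\in\power_\kappa H\setminus C$, choose $x^*\in C$ with $x\subseteq x^*$ and put $d_x=d_{x^*}\cap x$. This defines a $(\kappa,H)$-list $D$.

\begin{claim}
$D$ is $\mu$-slender. If $C$ is a strong club, then $D$ is strongly $\mu$-slender.
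\end{claim}

\begin{proof}
For $t\in T$, let
\[
B_t=\{(e,A)\in X\mid t\not\subseteq e\text{ and }\Delta(t,e)\in A\}.
\]
Let $\theta$ be large, and let $C'$ consist of all $M\in\power_\kappa H(\theta)$ such that
\begin{itemize}
\item $M\cap H\in C$;
\item $y\subseteq M$ and $\dom(y\cap X)\in M$ for all $y\in M\cap\power_\kappa H$;
\item $B_t\in M$ for all $t\in M\cap T$.
\end{itemize}
Then $C'$ is a club, and it is a strong club if $C$ is. Let $M\in C'$, $x=M\cap H$ and $y\in M\cap\power_\mu H$. Since $\dom(y\cap X)\in x\cap\power_\mu T$, there is $t\in p_x$ that is incomparable with every $e\in\dom(y\cap X)$. For all these $e$ we have $\delta_x(e)=\Delta(t,e)$. Hence $d_x\cap y=B_t\cap y$, where $B_t\in M$. If in addition $M\prec H(\theta)$, then $d_x\cap y\in M$.
\end{proof}

Under either hypothesis, $D$ therefore has a cofinal branch $b$. By the definition of $D$ outside $C$,
\begin{equation}\label{limit}
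\text{for each }z\in\power_\kappa H\text{ there is }x\in C\text{ with }z\subseteq x\text{ and }b\cap z=d_x\cap z.
\end{equation}
For $e\in{}^\Lambda2$, let $U_e=\{A\subseteq\Lambda\mid(e,A)\in b\}$. By \eqref{limit}, on any family of fewer than $\kappa$ subsets of $\Lambda$, $U_e$ agrees with some principal ultrafilter. So $U_e$ is a $\kappa$-complete ultrafilter on $\Lambda$.

Suppose that every $U_e$ is principal, say $\{\delta(e)\}\in U_e$. Given $e$ and $f$, apply \eqref{limit} to $z=\{(e,\{\delta(e)\}),(f,\{\delta(f)\})\}$. We obtain $x\in C$ with $\delta_x(e)=\delta(e)$ and $\delta_x(f)=\delta(f)$. By \eqref{onchain}, $e^{\delta(e)}$ and $f^{\delta(f)}$ are comparable. Hence a single $e_*\in{}^\Lambda2$ extends $e^{\delta(e)}$ for every $e\in{}^\Lambda2$. For $e=e_*$ this is absurd.

So some $U_e$ is nonprincipal. Since $|\Lambda|=\lambda$, its completeness is a measurable cardinal in $[\kappa,\lambda]$.
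\end{proof}

These two lemmas suffice for $\SP$. For $\wSP$, we need escaping chains on a strong club, whose members need not even be closed under pairs.

\begin{lemma}\label{strongclub}
Suppose that $\mu\leq\aleph_\omega$, $\kappa$ is not a strong limit, and $\GMP(\mu,\kappa,\lambda^+)$ fails. Then there is a strong club in $\power_\kappa H$ all of whose members have escaping chains.
\end{lemma}

\begin{proof}
Let $\tau<\kappa$ be the least cardinal with $2^\tau\geq\kappa$. Since $\mu\leq\aleph_\omega$, Hausdorff's formula gives
\begin{equation}\label{hausdorff}
|{}^\xi y|\leq\max\{\aleph_0,|y|,2^{|\xi|}\}<\kappa\quad\text{whenever }\xi<\tau\text{ and }|y|<\mu.
\end{equation}
Fix a bijection $h:H\to{}^\lambda2$. Choose $g:[H]^{<\omega}\to\power_\kappa H$ so that every $N\in\power_\kappa H$ closed under $g$ is suitable, is elementary in $(H,\in,h)$, includes $\tau$, and is not $\mu$-guessing for $\lambda$. For $a\in H$, let $\cl(a)$ be the closure of $\{a\}$ under $g$. The set
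\[
C=\{x\in\power_\kappa H\mid\cl(a)\subseteq x\text{ for all }a\in x\}
\]
is a strong club. Fix a nonempty $x\in C$; we shall find an escaping chain for $x$.

For $c\in x$, let $x_c=\{b\mid(c,b)\in x\}$. Each $\cl(a)$ is closed under pairs and projections, so
\[
x_c=\bigcup\{\cl(a)\mid a\in x\text{ and }c\in\cl(a)\}.
\]
In particular, $c\in x_c\subseteq x$, and $\cl(b)\subseteq x_c$ for all $b\in x_c$. Call $c\in T$ a \emph{block sequence} if its length is $\lambda\cdot\xi$ for some $\xi<\tau$. Since $\cl(y)$ includes $y\cup\tau$ whenever $y\in\power_\mu T$, we have the following.
\begin{equation}\label{blocks}
\text{If }y\in\power_\mu T\text{ and a member of }y\text{ extends a block sequence }c,\text{ then }c\in\cl(y).
\end{equation}

\smallskip
\noindent\emph{Case 1: for some block sequence $c\in x$, the set $x_c$ is closed under ordered pairs.} Let $N=x_c$. Each finite subset of $N$ is contained in $\cl(b)$ for some $b\in N$, so $N$ is closed under $g$. By Lemma~\ref{nonguessing}, $N$ has an escaping chain $p\subseteq{}^{\leq\lambda}2$, which is necessarily nonempty. Then $q=\{c\cat t\mid t\in p\}$ is a chain in $N\cap T$. We show that it is escaping for $x$.

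Let $y\in x\cap\power_\mu T$. If no member of $y$ extends $c$, then any element of $q$ is as required. Otherwise $c\in\cl(y)$ by \eqref{blocks}, so $y\in N$. Then $y'=\{u\mid c\cat u\in y\}$ is in $N$. Choose $t\in p$ with no extension in $y'$. Then $c\cat t$ has no extension in $y$.

\smallskip
\noindent\emph{Case 2: there is no such $c$.} Assume towards a contradiction that $x$ has no escaping chain. We construct block sequences $c_s\in x$ for $s\in{}^{<\tau}2$ such that $c_s$ has length $\lambda\cdot\dom(s)$, the map $s\mapsto c_s$ preserves inclusion, and
\begin{equation}\label{split}
\text{there is no }a\in x\text{ with }c_{s\cat0},c_{s\cat1}\in\cl(a).
\end{equation}
Let $c_\emptyset=\emptyset$. Given $c_s$, choose $b_0,b_1\in x_{c_s}$ with $(b_0,b_1)\notin x_{c_s}$, and let $c_{s\cat i}=c_s\cat h(b_i)$. This sequence belongs to $\cl((c_s,b_i))$, and hence to $x$. If $a\in x$ violated \eqref{split}, then we would have $(c_s,(b_0,b_1))\in\cl(a)\subseteq x$, contrary to the choice of $b_0$ and $b_1$.

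Suppose that $\xi\leq\tau$ is a limit ordinal, $s\in{}^\xi2$, and $c_{s\rest i}$ has been defined for all $i<\xi$. The chain $\{c_{s\rest i}\mid i<\xi\}$ is not escaping. So there are $y_s\in x\cap\power_\mu T$ and $f_s:\xi\to y_s$ with $c_{s\rest i}\subseteq f_s(i)$ for all $i<\xi$. If $\xi<\tau$, then by \eqref{hausdorff} the set ${}^\xi y_s$ is an element of $\cl(y_s)$ of size ${<}\kappa$. Hence $f_s\in\cl(y_s)$, and we may put
\[
c_s=\bigcup_{i<\xi}f_s(i)\rest(\lambda\cdot i)\in\cl(y_s)\subseteq x.
\]
This completes the construction.

For $s\in{}^\tau2$, \eqref{blocks} shows that $c_{s\rest i}\in\cl(y_s)$ for all $i<\tau$. By \eqref{split}, $s\mapsto y_s$ is an injection of ${}^\tau2$ into $x$. This contradicts $|x|<\kappa\leq2^\tau$.
\end{proof}

\begin{theorem}\label{local}
Suppose that there is no measurable cardinal in $[\kappa,\lambda]$. If $\SP(\mu,\kappa,2^\lambda)$ holds, or if $\mu\leq\aleph_\omega$ and $\wSP(\mu,\kappa,2^\lambda)$ holds, then $\GMP(\mu,\kappa,\lambda^+)$ and $\ISP(\mu,\kappa,\lambda)$ hold.
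\end{theorem}

\begin{proof}
By Lemma~\ref{gmp_isp}, it is enough to derive a contradiction from the failure of $\GMP(\mu,\kappa,\lambda^+)$. Under the first hypothesis, use Lemmas~\ref{nonguessing} and~\ref{measure}. Under the second, use Lemmas~\ref{strongclub} and~\ref{measure}, provided that $\kappa$ is not a strong limit.

If $\kappa$ is a strong limit, then every $(\kappa,H)$-list is strongly $\mu$-slender, as witnessed by the sets $M$ that include $\power(y)$ for all $y\in M\cap\power_\kappa H$. Consider the list $d_x=\{A\in x\cap\power(\kappa)\mid\sup(x\cap\kappa)\in A\}$. A cofinal branch through it is a nonprincipal $\kappa$-complete ultrafilter on $\kappa$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Clause (1) follows from Theorem~\ref{local}, as does clause (2) for $\lambda<\nu$. It remains to prove $\ISP(\mu,\kappa,\nu)$. If $\nu=\kappa$, this holds because measurable cardinals are ineffable.

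If $\nu>\kappa$, let $i:V\to W$ be the ultrapower by a normal measure on $\nu$. By elementarity, $W$ satisfies $\ISP(\mu,\kappa,\lambda)$ whenever $\kappa\leq\lambda<i(\nu)$, and in particular for $\lambda=\nu$. Let $D$ be a $\mu$-slender $(\kappa,\nu)$-list. Its slenderness is witnessed by a club in $\power_\kappa H(\nu)$. Both $D$ and this club are subsets of $V_\nu$, and $V_{\nu+1}\subseteq W$. So $D$ is $\mu$-slender in $W$ and has an ineffable branch there. Every club of $\power_\kappa\nu$ belongs to $W$, so the branch is ineffable in $V$.

For the equiconsistency, assume $\wSP(\omega_1,\omega_2,{\geq}\omega_2)$. If there is no measurable cardinal, apply clause (1). If $\nu$ is the least one, then by Theorem~\ref{local} $V_\nu$ is a model of $\ZFC$ in which $\GMP(\omega_1,\omega_2,\lambda^+)$ holds for all $\lambda\geq\omega_2$. By Lemma~\ref{gmp_isp}, $V_\nu$ satisfies $\ISP(\omega_1,\omega_2,{\geq}\omega_2)$.
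\end{proof}

\section{The Mitchell model}\label{mitchell}

In this section $\kappa$ is inaccessible, $\M=\M(\omega,\kappa)$ is the Mitchell forcing as defined in \cite[\S8]{ls}, and $G$ is $\M$-generic over $V$. We use only the following standard properties; see \cite[Remark~8.1 and the proof of Theorem~8.3]{ls}.

\begin{fact}\label{mitchellfact}
\begin{enumerate}
\item $\M$ is $\kappa$-c.c.\ and is the increasing union of its initial segments $\M_\alpha\in V_\kappa$ for $\alpha<\kappa$. It forces $\kappa=\omega_2$, and $(V,V[G])$ has $\omega_1$-covering and $\omega_1$-approximation.
\item Suppose that $j:V\to W$ is an ultrapower embedding with critical point $\kappa$. Then, in a further forcing extension, there is a $V$-generic $G^*\subseteq j(\M)$ such that $G^*\cap\M=G$ and $(V[G],V[G^*])$ has $\omega_1$-approximation. In particular, $j$ lifts to $j:V[G]\to W[G^*]$.
\end{enumerate}
\end{fact}

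\subsection{A necessary condition}

Call a suitable $x\prec H(\lambda^+)$ \emph{full} if every subset of $x\cap\lambda$ has the form $e\cap x$ with $e\in x\cap\power(\lambda)$. If $x$ is full and $\gamma=\otp(x\cap\lambda)$, then the transitive collapse of $x$ contains every subset of $\gamma$ and has $\gamma$ as its largest cardinal, so it equals $H(\gamma^+)$. Full models are thus a local version of the models in Magidor's characterization of supercompactness \cite{magidor_role}. The next lemma is in the style of the transfer results of \cite[\S6]{viale_weiss}.

\begin{lemma}\label{descent}
If $\GMP(\kappa,\kappa,\lambda^+)$ holds in $V[G]$, then in $V$ the full models are stationary in $\power_\kappa H(\lambda^+)$.
\end{lemma}

\begin{proof}
Let $H=H(\lambda^+)^V$, and fix $g:[H]^{<\omega}\to\power_\kappa H$ in $V$. In $V[G]$, choose a large $\theta$ and a suitable $M\prec H(\theta)$ that contains $H$, $g$ and $\lambda$ and is $\kappa$-guessing for $\lambda$. Put $x=M\cap H$ and $u=M\cap\lambda$. Then $x\prec H$ is closed under $g$. We show that $x\in V$ and that $x$ is full in $V$.

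Let $Y=(\power_\kappa\lambda)^V$, and note that $Y\in M$. By the $\kappa$-c.c.\ and elementarity, each member of $M\cap\power_\kappa\lambda$ is contained in a member of $M\cap Y$.

\begin{claim}
$u\in V$.
\end{claim}

\begin{proof}
We begin with an argument of Krueger \cite{krueger}. Let $r:\omega\to u$ and let $d=\{r\rest n\mid n<\omega\}$. Suppose that $d$ has finite intersection with every $z\in M\cap\power_\kappa({}^{<\omega}\lambda)$. Then $d$ is $(\kappa,M)$-approximated, so $d=e\cap M$ for some $e\in M$. By elementarity, $e$ is a chain in ${}^{<\omega}\lambda$. So $e$ is countable, and $z=e$ contradicts our supposition. Hence $d$ meets some such $z$ infinitely often, and the range of $r$ is contained in a member of $M\cap Y$.

Now let $a\in V$ be countable. We have just shown that $a\cap u\subseteq y\subseteq u$ for some $y\in M\cap Y$. So $a\cap u=a\cap y\in V$, and $u\in V$ by $\omega_1$-approximation.
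\end{proof}

\begin{claim}\label{traces}
If $d\in V$ and $d\subseteq u$, then $d=e\cap u$ for some $e\in x\cap\power(\lambda)$.
\end{claim}

\begin{proof}
For $y\in M\cap Y$, the set $\power(y)^V$ is in $M$ and has size ${<}\kappa$, so $d\cap y\in M$. It follows that $d$ is $(\kappa,M)$-approximated. Choose $e\in M\cap\power(\lambda)$ with $e\cap u=d$. For every $y\in M\cap Y$ we have $e\cap y=d\cap y\in H$. By elementarity, $e\cap y\in H$ for every $y\in Y$. So $e\in V$ by $\omega_1$-approximation, and hence $e\in x$.
\end{proof}

It remains to see that $x\in V$. In $V$, let $a=\{e_n\mid n<\omega\}$ be a subset of $\power(\lambda)$. Use G\"odel pairing to code $\langle e_n\cap u\mid n<\omega\rangle$ as a subset of $u$. Claim~\ref{traces} then gives a sequence $\langle e'_n\mid n<\omega\rangle\in x$ of subsets of $\lambda$ with $e'_n\cap u=e_n\cap u$ for all $n$. If $e_n\in x$, then $e_n=e'_n$ by elementarity. Therefore $a\cap x=a\cap\{e'_n\mid n<\omega\}\in V$.

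By $\omega_1$-approximation, $x\cap\power(\lambda)\in V$. Finally, $x$ is the image of $x\cap\power(\lambda)$ under the usual decoding map from $\power(\lambda)^V$ onto $H$, which is definable over $H$. So $x\in V$, and $x$ is full by Claim~\ref{traces}.
\end{proof}

\subsection{A sufficient condition}

\begin{definition}
A $\kappa$-complete ultrafilter $\mathcal U$ on $\power_\kappa\lambda$ is \emph{adequate} if it contains every club and every function $f$ with $\{x\mid f(x)\in x\cap\kappa\}\in\mathcal U$ is constant on a set in $\mathcal U$.
\end{definition}

Every normal fine measure is adequate. If $j:V\to W$ is the ultrapower by an adequate ultrafilter and $s=[\mathrm{id}]$, then $j$ has critical point $\kappa$ and
\begin{equation}\label{seed}
s\cap j(\kappa)=\kappa\quad\text{and}\quad s\in j(C)\text{ for every club }C\subseteq\power_\kappa\lambda.
\end{equation}
In particular, $j[\lambda]\subseteq s$. Conversely, if $j:V\to W$ is a definable embedding with critical point $\kappa$ and $s$ satisfies \eqref{seed}, then $\{S\subseteq\power_\kappa\lambda\mid s\in j(S)\}$ is adequate.

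The next proof follows the pattern of \cite[Theorem~5.4]{weiss} and \cite[Theorem~8.4]{ls}.

\begin{proposition}\label{sufficient}
If $\lambda^\omega=\lambda$ and there is an adequate ultrafilter on $\power_\kappa\lambda$, then $\SP(\omega_1,\omega_2,\lambda)$ holds in $V[G]$.
\end{proposition}

\begin{proof}
In $V$, enumerate the countable subsets of $\lambda$ as $\vec y=\langle y_\xi\mid\xi<\lambda\rangle$. In $V[G]$, for a countable $r\subseteq\lambda$, let $\rho(r)$ be the least $\alpha<\kappa$ such that
\[
r=\{\beta\mid\exists q\in G\ (\beta,q)\in R\}\quad\text{for some }R\in\power(\lambda\times\M_\alpha)^V.
\]
Such an $\alpha$ exists by $\omega_1$-covering and the $\kappa$-c.c.

Let $D=\langle d_x\mid x\in\power_\kappa\lambda\rangle$ be $\omega_1$-slender in $V[G]$. If $M$ is a suitable member of the club witnessing this and $\vec y,\rho\in M$, then $x=M\cap\lambda$ satisfies
\begin{equation}\label{early}
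\rho(d_x\cap y_\xi)\in x\cap\kappa\quad\text{for all }\xi\in x.
\end{equation}
So \eqref{early} holds on a club of $V[G]$, and hence on a club $E$ of $V$.

Let $j:V\to W$ and $s$ come from an adequate ultrafilter, and lift $j$ as in Fact~\ref{mitchellfact}(2). Let $d^*$ be the entry of $j(D)$ at $s$, and put $b=\{\beta<\lambda\mid j(\beta)\in d^*\}$. Fix $\xi<\lambda$. Since $j(\xi)\in s\in j(E)$, we have
\[
j(\rho)(d^*\cap j(y_\xi))\in s\cap j(\kappa)=\kappa.
\]
Thus $d^*\cap j(y_\xi)\in W[G]\subseteq V[G]$. As $j\rest\lambda\in V$, it follows that $b\cap y_\xi\in V[G]$. Every countable subset of $\lambda$ in $V[G]$ is contained in some $y_\xi$, so $b\in V[G]$ by the $\omega_1$-approximation of $(V[G],V[G^*])$.

If $z\in(\power_\kappa\lambda)^{V[G]}$, then $j(z)=j[z]\subseteq s$ and $j(b\cap z)=d^*\cap j(z)$. By elementarity there is $x\supseteq z$ with $b\cap z=d_x\cap z$. So $b$ is a cofinal branch of $D$.
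\end{proof}

\begin{proof}[Proof of Theorem~B]
(1) Suppose that $\wSP(\kappa,\kappa,2^\kappa)$ holds in $V[G]$. There $\kappa=\omega_2$ is not measurable, so Theorem~\ref{local} gives $\GMP(\kappa,\kappa,\kappa^+)$. In $V$, let $U$ be a measure on $\kappa$. By Lemma~\ref{descent}, there are full $x\prec(H(\kappa^+),\in,U)$ with $\delta=x\cap\kappa$ arbitrarily large below $\kappa$. The collapse of such an $x$ is $H(\delta^+)$, and it carries $U\cap x$ to a measure on $\delta$. So $\kappa$ is a limit of measurable cardinals.

(2) In $V$, let $\lambda=2^{\eta^{<\kappa}}$. There is no measurable cardinal in $(\kappa,\lambda]$, and by \cite{levy_solovay} there is none in $[\kappa,\lambda]$ in $V[G]$. By Theorem~\ref{local} and Lemma~\ref{descent}, $V$ has a full $x\prec H(\lambda^+)$ with $\eta\in x$.

We conclude as in \cite{magidor_role}. Let $\sigma:H(\gamma^+)\to H(\lambda^+)$ invert the collapse of $x$, with $\sigma(\delta)=\kappa$ and $\sigma(\bar\eta)=\eta$. Then $\sigma$ has critical point $\delta$ and $\power(\power_\delta\bar\eta)\in H(\gamma^+)$. The set
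\[
\bar U=\{S\subseteq\power_\delta\bar\eta\mid\sigma[\bar\eta]\in\sigma(S)\}
\]
is a normal fine measure on $\power_\delta\bar\eta$ and belongs to $H(\gamma^+)$. So $\sigma(\bar U)$ is a normal fine measure on $\power_\kappa\eta$.

(3) Each of the principles implies $\wSP(\omega_2,\omega_2,{\geq}\omega_2)$ and follows from $\SP(\omega_1,\omega_2,{\geq}\omega_2)$. Apply clause (2) and Proposition~\ref{sufficient}.
\end{proof}

\begin{remark}\label{discrepancy}
Theorem~B of \cite{ls}, proved there as Theorem~8.4, implies that $\wSP(\omega_1,\omega_2,{\geq}\omega_2)$ holds in $V[G]$ whenever $\kappa$ is strongly compact. Just before Claim~8.5, that proof uses strong slenderness to conclude that a trace $d_{M\cap\lambda}\cap y$ is an element of $M$. However, \cite[Definition~5.6]{ls}, which we have followed, provides only some $e\in M$ with $d_{M\cap\lambda}\cap y=e\cap y$. A member of a strong club need not be closed under intersections, and Lemma~\ref{measure} exploits exactly this difference.

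The argument in \cite{ls} does give cofinal branches for the lists that satisfy $d_{M\cap\lambda}\cap y\in M$ on a strong club. By our Theorem~B(1), that variant of $\wSP$ is consistently strictly weaker than $\SP$. Our results on $\SP$ do not depend on which definition of $\wSP$ is adopted.
\end{remark}

\section{Separating \texorpdfstring{$\SP$ from $\ITP$}{SP from ITP}}\label{separation}

In this section we prove Theorem~C. Assume that, in $V$, $\GCH$ holds, $\kappa$ is supercompact, and $\nu$ is the only measurable cardinal above $\kappa$. This can be arranged from any supercompact cardinal with a measurable cardinal above it, by forcing $\GCH$ and, if necessary, cutting off the universe.

We pass through three extensions $V\subseteq V_0\subseteq V_1\subseteq V_2$. Let $V_0$ be an extension of $V$ by one Cohen real. It satisfies the same hypotheses and has the same measurable cardinals \cite{levy_solovay}. Let $A$ be the set of measurable $\gamma<\kappa$ that are not limits of measurable cardinals. In $V_0$, let $\P$ be the Easton support product of $\Add(\gamma,1)$ for $\gamma\in A$. Then $\P$ is countably closed and $\kappa$-c.c., and its conditions have rank ${<}\kappa$. Let $K$ be $\P$-generic over $V_0$ and put $V_1=V_0[K]$. Write $K(\gamma)$ for the generic subset of $\gamma\in A$, and write $\P\rest\delta$ and $K\rest\delta$ for the restrictions to coordinates below $\delta$.

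The next lemma adapts Magidor's method of preserving strong compactness by lifting a composition of two ultrapowers (see \cite{apter_cummings,apter_hamkins}). We take the second ultrapower at $\nu$, so that it does not move $\kappa$.

\begin{lemma}\label{lifting}
In $V_1$, for every regular $\lambda>\nu$, there is an adequate ultrafilter on $\power_\kappa\lambda$.
\end{lemma}

\begin{proof}
Work in $V_0$. Let $j_0:V_0\to W_0$ be the ultrapower by a normal fine measure on $\power_\kappa\lambda$. Since $W_0$ is closed under $\lambda$-sequences, it has the same measurable cardinals ${\leq}\lambda$ as $V_0$. Also, $\kappa$ is a limit of measurable cardinals. So $j_0(A)\cap(\lambda+1)=A\cup\{\nu\}$, and
\[
j_0(\P)=\P\times\Q\times\R,
\]
where $\Q=\Add(\nu,1)$ and $\R$ is $\lambda^+$-closed in $W_0$, hence in $V_0$.

Let $k:W_0\to W$ be the ultrapower of $W_0$ by a normal measure on $\nu$, and let $j=k\circ j_0$. Then $j(\P)=\P\times k(\Q)\times k(\R)$. We build, inside $V_0$, filters on the last two factors that are generic over $W$.

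The number of subsets of $\R$ in $W_0$ is at most $|j_0(2^\kappa)|\leq2^\lambda=\lambda^+$. By closure, we can construct a $W_0$-generic filter $L_0\subseteq\R$. Every dense open subset of $k(\R)$ in $W$ has the form $k(f)(\nu)$, where $f\in W_0$ is a $\nu$-sequence of dense open subsets of $\R$, and $L_0$ meets $\bigcap_{\alpha<\nu}f(\alpha)$. So $k[L_0]$ generates a $W$-generic filter $L\subseteq k(\R)$.

The model $W$ is closed under $\nu$-sequences in $V_0$, so $k(\Q)$ is $\nu^+$-closed in $V_0$. It has at most $|k(2^\nu)|=\nu^+$ subsets in $W$. Hence we can construct a $W$-generic filter $J\subseteq k(\Q)$. Forcing with $k(\R)$ over $W$ adds no subsets of $k(\Q)$, so $J\times L$ is $W$-generic.

Since $K$ is generic over $V_0\supseteq W[J\times L]$, the filter $K\times J\times L$ is $j(\P)$-generic over $W$. It includes $j[K]$, because $j$ fixes each condition of $\P$. So, in $V_1$, $j$ lifts to $j:V_1\to W[K\times J\times L]$.

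Let $s=k(j_0[\lambda])$. Then
\[
s\cap j(\kappa)=k(j_0[\lambda]\cap j_0(\kappa))=k(\kappa)=\kappa.
\]
If $C\subseteq\power_\kappa\lambda$ is a club of $V_0$, then $j_0[\lambda]\in j_0(C)$, so $s\in j(C)$. Every club of $V_1$ contains a club of $V_0$. Thus \eqref{seed} holds in $V_1$.
\end{proof}

In particular, $\kappa$ is measurable in $V_1$. Let $G$ be $\M(\omega,\kappa)^{V_1}$-generic over $V_1$ and put $V_2=V_1[G]$. This is an extension of $V$ by a $\kappa$-c.c.\ forcing of size $\kappa$. So in $V_2$ we have $\kappa=\omega_2$, all larger cardinals are preserved, and $\nu$ is the only measurable cardinal. In $V_1$, every regular $\lambda>\nu$ satisfies $\lambda^\omega=\lambda$. By Lemma~\ref{lifting} and Proposition~\ref{sufficient}, $V_2$ therefore satisfies $\SP(\omega_1,\omega_2,{\geq}\omega_2)$. The following lemma completes the proof of Theorem~C.

\begin{lemma}
$\ITP(\omega_2,\nu^+)$ fails in $V_2$.
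\end{lemma}

\begin{proof}
The pairs $(V,V_1)$ and $(V_1,V_2)$ have $\omega_1$-covering and $\omega_1$-approximation, and hence so does $(V,V_2)$. Let $H=H(\nu^+)^V$, a set of size $\nu^+$, and let $U$ be a measure on $\nu$ in $V$. In $V_2$, let $C$ be the club of all $x\in\power_\kappa H$ such that $\kappa\in x\prec(H,\in,U)$ and $x\cap\kappa\in\kappa$. For $x\in C$, we choose a set $a_x\in V_1$ according to the type of $x$. The first type is handled as in \cite[\S6]{viale_weiss}.

\smallskip
\noindent\emph{Type 1: $x\notin V$.} By $\omega_1$-approximation, choose a countable $a_x\in V$ with $x\cap a_x\notin V$.

\smallskip
\noindent\emph{Type 2: $x\in V$ and $x$ is not full in $V$.} In $V$, choose $a_x\subseteq x\cap\nu$ that differs from $e\cap x$ for every $e\in x\cap\power(\nu)$.

\smallskip
\noindent\emph{Type 3: $x\in V$ and $x$ is full in $V$.} Let $\gamma_x=\otp(x\cap\nu)$, so that $x\cap\kappa<\gamma_x<\kappa$. The collapse of $x$ is $H(\gamma_x^+)^V$, and it carries $U\cap x$ to a measure on $\gamma_x$ in $V$. By elementarity, $V$ has no measurable cardinal in the interval $(x\cap\kappa,\gamma_x)$. So $\gamma_x\in A$. Let $a_x$ be the image of $K(\gamma_x)$ under the increasing enumeration of $x\cap\nu$.

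\smallskip
For $x\notin C$, let $a_x=\emptyset$. Define a $(\kappa,H)$-list $D$ by $d_x=x\cap a_x$. To see that $D$ is thin, let $y\in\power_\kappa H$, and cover $y$ by some $y'\in V_1$ of size ${<}\kappa$. For $x\supseteq y$, the set $d_x\cap y=a_x\cap y$ is determined by $a_x\cap y'\in\power(y')^{V_1}$. Since $\kappa$ is inaccessible in $V_1$, there are fewer than $\kappa$ possibilities.

Suppose that $b$ is an ineffable branch of $D$. Fix a stationary $S\subseteq C$, all of whose members have the same type, such that $b\cap x=d_x$ for $x\in S$.

If the type is 1, then $b$ is countable, since every subset of $H$ of size $\omega_1$ is contained in a member of $S$. Choose a countable $y\in V$ with $b\subseteq y\subseteq H$, and then $x\in S$ with $y\subseteq x$. We get $x\cap a_x=b\subseteq y$, so $x\cap a_x=y\cap a_x\in V$. This contradicts the choice of $a_x$.

If the type is 2, then $b\subseteq\nu$. For each countable $y\subseteq\nu$ in $V$ there is $x\in S$ with $y\subseteq x$, and then $b\cap y=a_x\cap y\in V$. So $b\in V$, and hence $b\in H$. Choose $x\in S$ with $b\in x$. Then $a_x=b\cap x$, which again contradicts the choice of $a_x$.

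If the type is 3, the same reasoning for the pair $(V_1,V_2)$ shows that $b\subseteq\nu$ and $b\in V_1$. Let $\dot b\in V_0$ be a $\P$-name for $b$. By the $\kappa$-c.c., there is $h:\nu\to\kappa$ such that, for each $\alpha<\nu$, $\P\rest h(\alpha)$ contains a maximal antichain of $\P$ deciding whether $\alpha\in\dot b$. Choose $x\in S$ closed under $h$, and let $\delta=x\cap\kappa$. Since $x\in V$,
\[
a_x=b\cap x=\{\alpha\in x\cap\nu\mid\exists q\in K\rest\delta\ (q\Vdash_{\P}\check\alpha\in\dot b)\}\in V_0[K\rest\delta].
\]
It follows that $K(\gamma_x)\in V_0[K\rest\delta]$. But $\gamma_x>\delta$, so $K(\gamma_x)$ is generic over $V_0[K\rest\delta]$. This is a contradiction.

So $D$ is a thin list with no ineffable branch.
\end{proof}

\begin{remark}
Three questions are not settled here. We do not know whether $\wSP$ implies $\SP$ at $\omega_2$ when measurable cardinals exist. We do not know whether the restriction $\mu\leq\aleph_\omega$, used only for \eqref{hausdorff}, can be dropped from the part of Theorem~A concerning $\wSP$. Finally, when there is a measurable cardinal above $\kappa$, we do not know whether $\SP(\omega_1,\omega_2,{\geq}\omega_2)$ in the Mitchell model requires adequate ultrafilters in the ground model.
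\end{remark}

\end{document}
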